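\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the finite-size scaling of the weight statistics \\
of the Directed Polymer on the Cayley Tree near its freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boltzmann weights $w_i$ of a directed polymer of length $N$ on a Cayley tree, for bond energies whose density decays faster than any exponential. Monthus and Garel found numerically that the averages of $Y_k=\sum w_i^k$ decay as $1/N$ at the freezing temperature $T_c$, and attributed this to a second finite-size exponent $\nu'=1$. We prove that for every $k>1$, when $N\to\infty$ and $T\to T_c$ at arbitrary relative rates and from either side,
$\overline{Y_k}\sim B_k/[\sigma^2NF(\lambda)]$, where $F(\lambda)=\int_0^\infty dr\, r e^{-r^2/2-\lambda r}$. Here $\sigma^2$ is the specific heat at $T_c^+$, and $\lambda$ is an explicit variable proportional to $(T_c-T)N^{1/2}$. The $1/N$ law is thus correct, but the crossover exponent of the weights is $\nu=2$. The two facts are compatible because in the frozen phase $\overline{Y_k}$ vanishes as $B_k(1-T/T_c)^2$, and not linearly as in the Random Energy Model. We also obtain the whole limit law of the weights in the rare samples that dominate these averages. The associated density of weights diverges as $w^{-2}\ln(1/w)$ near $w=0$ and vanishes faster than any power near $w=1$.
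\end{abstract}

\maketitle

\section{Introduction}

The Directed Polymer on a Cayley Tree (DPCT) \cite{DS} and the Random Energy Model (REM) \cite{REM} have the same thermodynamics, with a freezing transition at a temperature $T_c$. Monthus and Garel \cite{MG} compared their Boltzmann weights at $T_c$, using scaling arguments and simulations with $N\leq20$. For the DPCT, they found that the entropy grows as $N^{1/2}$, that the typical value of $Y_k=\sum w_i^k$ decays as $N^{-k}$, and that its average decays as $N^{-1}$ because of rare frozen samples. Taking $\overline{Y_2}=1-T/T_c$ below $T_c$, they concluded that the weights are governed by an exponent $\nu'=1$, taken from \cite{CD}, which differs from the thermodynamic exponent $\nu=2$.

Typical samples have since been understood rigorously. The partition function is known at $T_c$ \cite{HS,AS}, below $T_c$ \cite{Mad}, and in the whole critical region \cite{Pain}. The low-lying paths are known to come in clusters \cite{BD,Mad}, and the L\'evy weight statistics of the REM applies to these clusters \cite{Mal}. Their effect as $T\to T_c^-$ has been studied for branching Brownian motion in \cite{BPZ}. Less is known about averages dominated by rare samples. Derrida and Mottishaw \cite{DM} predicted the averaged overlap distribution for $0<q<1$ at and below $T_c$. The decay of $\overline{Y_k}$ at a fixed temperature, with its power-law corrections, has been predicted for log-correlated energies in \cite{Fyo,CLRS,CFL}. For branching Brownian motion above $T_c$, Chataignier and Pain \cite{CP} determined the order of magnitude of the averaged overlap distribution. We know of no published proof of the $1/N$ law, and of no determination of its amplitude or of its crossover.

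In this paper, we compute the averaged weight statistics to leading order, amplitude included, uniformly across the transition. The result confirms the $1/N$ law and shows that $\nu'=1$ is not a crossover exponent of the weights. The route is the following. In Section \ref{model}, we define the model, recall the published results that we use, and state the main result. Section \ref{front} gives uniform bounds on the travelling front. In Section \ref{averaged}, we prove the main result and discuss the averages $\overline{Y_k}$. Typical values are treated in Section \ref{typical}, and the probability distributions of the weights in Section \ref{histo}. We conclude in Section \ref{conclusion}. The random walk estimates are proved separately, in Appendix \ref{hard} for a hard wall and in Appendix \ref{soft} for a soft wall.

\section{Model and observables}
\label{model}

\subsection{Reminder on the model}

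Each vertex of the tree has $K\geq2$ children. The bond energies $\epsilon$ are independent, with a density $\rho$ such that
\begin{equation}
\sup_\epsilon \rho(\epsilon)e^{n|\epsilon|}<\infty \quad\text{for every } n .
\label{hyp}
\end{equation}
This includes the Gaussian law used in \cite{MG}. An overline denotes the disorder average. Since $\rho$ has no atom, the annealed entropy decreases from $\ln K$ to $-\infty$ as $\beta=1/T$ grows, and $\beta_c$ is its zero. We use the reduced bond energy $X$, whose density is denoted by $\rho_X$:
\begin{equation}
X=\beta_c\epsilon+\ln\big(K\overline{e^{-\beta_c\epsilon}}\big),\qquad
\Psi(\theta)=\ln\big(K\overline{e^{-\theta X}}\big).
\end{equation}
Then $\Psi(1)=\Psi'(1)=0$, and $\sigma^2=\Psi''(1)$ is the specific heat per step at $T_c^+$. The Legendre transform
\begin{equation}
I(v)=\sup_\theta\,[\theta v-\Psi(\theta)]
\end{equation}
is smooth near $v=0$, with $I(0)=0$ and $I'(0)=1$.

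Let $V_i$ be the sum of the $X$ along a path $i$ issued from the root, and let $|i|$ be its length. With $b=T_c/T$, the partition function, the weights and their moments are
\begin{equation}
W_N(b)=\sum_{|i|=N}e^{-bV_i},\qquad w_i=\frac{e^{-bV_i}}{W_N(b)},\qquad Y_k=\sum_i w_i^k .
\end{equation}
The weights, ranked and completed by zeros, form a point ${\bf w}$ of
\begin{equation}
\Delta=\Big\{w_1\geq w_2\geq\dots\geq0,\ \sum w_i\leq1\Big\}.
\end{equation}
This set is compact for the product topology. The $Y_k$ with $k>1$ are continuous on it, because $w_i\leq1/i$.

By the \emph{critical limit} we mean $N\to\infty$ and $b\to1$ along an arbitrary sequence, the case $b=1$ included. We write $\sim$ when a ratio tends to one, and $\asymp$ when it stays between two positive constants. We set $x_\pm=\max(\pm x,0)$ and $\ln_+x=(\ln x)_+$. Constants $C,c,\gamma>0$ may change from line to line. They do not depend on $N$, on the depth $m$, or on $b$ near $1$.

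\subsection{Reminder on the partition function}

We introduce
\begin{equation}
F(\lambda)=\int_0^\infty dr\,r\,e^{-r^2/2-\lambda r},
\end{equation}
which satisfies $F(0)=1$, $F(\lambda)\sim\lambda^{-2}$ at $+\infty$, and $F(\lambda)\sim\sqrt{2\pi}|\lambda|e^{\lambda^2/2}$ at $-\infty$. We also set
\begin{equation}
A_m=\sqrt{\frac{2}{\pi\sigma^2}}\;m^{-\frac12-\frac32(b-1)_+}\,F(\eta\sqrt m),
\qquad \eta={\rm sgn}(b-1)\sqrt{2\Psi(b)}\sim\sigma(b-1).
\label{Am}
\end{equation}
We use three published results on the tree. Their moment and non-lattice hypotheses follow from Eq. \ref{hyp}.

(a) There is a random variable $D$, the limit of the derivative martingale, such that $0<D<\infty$ almost surely and
\begin{equation}
W_m(b)/A_m\to D\quad\text{in probability as } m\to\infty,\ b\to1 .
\label{pain}
\end{equation}
For $b=1$ this is the theorem of A\"{\i}d\'ekon and Shi \cite{AS}. Otherwise it is Theorem 1.1 of Pain \cite{Pain}. Its four cases correspond to the possible limits of $(b-1)\sqrt m$ on each side of $T_c$, and every sequence with $b\neq1$ has a subsequence in one of them.

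(b) For finitely many fixed values $b>1$, the variables $m^{3b/2}W_m(b)$ converge jointly in law to positive finite limits (Theorem 2.3 of Madaule \cite{Mad}).

(c) One has $\overline{D\,1_{D\leq x}}\sim\ln x$ as $x\to\infty$ (Theorem 2.1 of \cite{BIM}).

\subsection{Main result}

The scaling variable and the amplitude of rare samples are
\begin{equation}
\lambda={\rm sgn}(b-1)\sqrt{2N\,I\big(\Psi(b)/b\big)},
\qquad\qquad
\kappa=\frac{1}{\sigma^2NF(\lambda)} .
\label{kappa}
\end{equation}
In the critical limit, $\lambda\sim\eta\sqrt N\sim\sigma\sqrt N(1-T/T_c)$. For Gaussian energies, $\sigma^2=2\ln K$ and $\lambda=\frac{\sigma\sqrt N}{2}(T_c/T-T/T_c)$ exactly.

Let $W_\ell=W_\ell(1)$ and ${\bf w}^{(\ell)}$ be the partition function and the weights of a tree of depth $\ell$ at $T_c$. For a function $\Phi$ on $\Delta$, we define
\begin{equation}
\Pi_\ell(\Phi)=\overline{\,W_\ell\ln_+W_\ell\int_0^1\frac{dp}{p^2}\,\Phi\big(p\,{\bf w}^{(\ell)}\big)}\; .
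\label{Pil}
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Let $k>1$ and $\Phi=Y_k\,g$, with $g$ continuous on $\Delta$. Then $\Pi(\Phi)=\lim_{\ell\to\infty}\Pi_\ell(\Phi)$ exists and is finite, and in the critical limit
\begin{equation}
\overline{\Phi({\bf w})}\,/\,\kappa\ \longrightarrow\ \Pi(\Phi).
\label{main}
\end{equation}
In particular,
\begin{equation}
\overline{Y_k}\sim\frac{B_k}{\sigma^2NF(\lambda)},\qquad
B_k=\frac{1}{k-1}\lim_{\ell\to\infty}\overline{\,W_\ell\ln_+W_\ell\;Y_k({\bf w}^{(\ell)})}\ \in(0,\infty).
\label{mainY}
\end{equation}}

The length and the temperature thus enter only through $\kappa$. Eq. \ref{Pil} describes a rare sample as one cluster of total weight $p$, with intensity $dp/p^2$. Within the cluster, the weights are shared as in a critical tree biased by $W\ln_+W$.

\section{Travelling front in the critical region}
\label{front}

\subsection{Generating functions}

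We fix parameters $t_2,t_3,\ldots\geq0$, of which finitely many are non-zero. Constants may depend on them. Extending the generating function of Derrida and Spohn \cite{DS}, which is the case $t=0$, we define
\begin{equation}
G_m(x)=\overline{\exp\Big[-\sum_{|i|=m}\varphi(\xi_i)\Big]},\qquad
\xi_i=e^{-b(x+V_i)},\qquad \varphi(\xi)=\xi+\sum_{j\geq2}t_j\xi^j .
\end{equation}
The function $G_m$ increases from $0$ to $1$ and satisfies
\begin{equation}
G_{m+1}(x)=\Big[\,\overline{G_m(x+X)}\,\Big]^K,\qquad G_0(x)\leq\exp(-e^{-bx}).
\label{rec}
\end{equation}
With $s=e^{-bx}W_m(b)$, we have $\xi_i=sw_i$ and $\sum_i\varphi(\xi_i)=s+\sum_jt_js^jY_j$.

When $m\to\infty$ and $b\to1$, Eq. \ref{Am} gives $m^{3b/2}A_m\to\infty$. The maximal weight is at most $W_m(2)^{b/2}/W_m(b)$, so it tends to zero in probability by (a) and (b). Hence $Y_j\to0$ in probability for $j\geq2$. Setting $a_m=b^{-1}\ln A_m$ and $a_0=0$, we obtain
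\begin{equation}
G_m(a_m+y)\to\omega(y)\equiv\overline{\exp(-e^{-y}D)} .
\label{wave}
\end{equation}
The convergence is uniform in $y$, since the functions are monotonic and $\omega$ is continuous with limits $0$ and $1$. The wave $\omega$ does not depend on $t$.

\subsection{Position of the front}

Let $F_*(\lambda)=F(\lambda)e^{-\lambda_-^2/2}$. For $\lambda>0$, the function $F$ decreases, while $\lambda^2F(\lambda)=\int_0^\infty dr\,re^{-r-r^2/(2\lambda^2)}$ increases. For $\lambda<0$, one has $F_*(\lambda)=\sqrt{2\pi}\,E(|\lambda|+{\cal N})_+$, where ${\cal N}$ is a standard Gaussian variable. These two expressions give
\begin{equation}
|\lambda F_*'(\lambda)|\leq2F_*(\lambda),\qquad
F_*(\lambda)\asymp\frac{1+\lambda_-}{(1+\lambda_+)^2}.
\label{Fstar}
\end{equation}
By Eq. \ref{Am}, for $m\geq1$,
\begin{equation}
a_m=mv_0+\frac{\zeta(m)}{b},\qquad v_0=1_{b<1}\frac{\Psi(b)}{b},\qquad
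e^{\zeta(m)}=\sqrt{\frac{2}{\pi\sigma^2}}\,m^{-\frac12-\frac32(b-1)_+}F_*(\eta\sqrt m),
\label{zeta}
\end{equation}
with $|\zeta(1)|\leq C$ and $|m\zeta'(m)|\leq C$. In particular $|a_{m+1}-a_m|\leq C$.

We will work in the frame moving at the speed $v=a_N/N$, which vanishes in the critical limit. In this frame, the front is at
\begin{equation}
d_m=a_m-mv=\frac1b\Big[\zeta(m)-\frac mN\zeta(N)\Big],\qquad d_0=d_N=0 .
\end{equation}
Writing $\hat m=1+\min(m,N-m)$, we have
\begin{equation}
|d_m|\leq C(1+\ln\hat m),\qquad d_{N-m}\to0\ \text{ for fixed } m .
\label{dm}
\end{equation}
For $m\leq N/2$, this follows from $|\zeta(m)|\leq C(1+\ln m)$ and the decrease of $(1+\ln x)/x$ for $x\geq1$. For $m\geq N/2$, it follows in the same way from $b|d_m|\leq C\ln(N/m)+\frac{N-m}{N}|\zeta(N)|$.

\subsection{Tails of the front}
\label{tails}

We show that, for every $n>0$, all $m\geq0$ and all real $r$,
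\begin{equation}
1-G_m(a_m+r)\leq Ce^{-\gamma r},\qquad G_m(a_m-r)\leq C_ne^{-nr}.
\label{tail}
\end{equation}
Only large $r$ needs a proof. We use the usual device of letting the tree branch for a few steps, as in \cite{McD}. By Eq. \ref{wave}, there is a constant $C_0$ such that
\begin{equation}
G_m(a_m-C_0)\leq\tfrac12,\qquad G_m(a_m+C_0)\geq\tfrac34,\qquad |a_{m+1}-a_m|\leq C_0
\label{tight}
\end{equation}
for $b$ near $1$ and large $m$. Enlarging $C_0$ covers the finitely many other values of $m$. We have $G_{m+j}(x)=\overline{\prod_{|i|=j}G_m(x+V_i)}$. Separating the event $\max_{|i|=j}V_i>\tau$ and applying the Markov inequality to it, we get
\begin{equation}
G_{m+j}(x)\leq e^{j\Psi(-n)-n\tau}+G_m(x+\tau)^{K^j}.
\label{branch}
\end{equation}

For the first bound, take $n=1$, $j\geq1$, $\tau=(\Psi(-1)+2)j$ and $x=a_{m+j}+C_0$. The left side of Eq. \ref{branch} is at least $3/4$, and the first term on the right is less than $1/4$. Hence $G_m(a_m+Cj)\geq2^{-K^{-j}}\geq1-K^{-j}$, as required.

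For the second bound, apply Eq. \ref{branch} with $m-j$ in place of $m$, and with $j=\min(m,\lceil\sqrt r\,\rceil)$, $x=a_m-r$, $\tau=r/2$. For large $r$ we have $x+\tau\leq a_{m-j}-r/4$. The last term is then at most $2^{-K^{\sqrt r}}$ if $j<m$, and at most $\exp(-e^{br/4})$ if $j=m$. The first term is at most $e^{\lceil\sqrt r\rceil\Psi(-n)-nr/2}$. Since $n$ is arbitrary, Eq. \ref{tail} follows. Only Eqs \ref{rec} and \ref{tight} have been used.

\section{Decay of disorder averaged values}
\label{averaged}

We first prove the Theorem for the functions
\begin{equation}
\Phi_t=Y_k\,g_t,\qquad g_t({\bf w})=\int_0^\infty ds\,s^{k-1}\exp\Big(-s-\sum_{j\geq2}t_js^jY_j\Big).
\label{Phit}
\end{equation}
For $t=0$ we have $\Phi_0=\Gamma(k)Y_k$, and this is the exponentiation of the denominator used in \cite{Der,MG}.

\subsection{Exact representation by a random walk}

The change of variables $s=e^{-bx}W_N(b)$ gives
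\begin{equation}
\Phi_t({\bf w})=b\int dx\,\Big(\sum_i\xi_i^k\Big)\,e^{-\sum_i\varphi(\xi_i)} .
\end{equation}
The $K^N$ terms of the first sum have the same average, so we fix one path. Let $z_m$ be $x$ plus the energy of its first $N-m$ bonds, so that $z_N=x$. At distance $m\geq1$ from the leaf, $K-1$ independent subtrees leave the path. Each one contributes $\overline{G_{m-1}(z_m+X)}=G_m(z_m)^{1/K}$. With $\alpha=1-1/K$, we obtain
\begin{equation}
\overline{\Phi_t}=b\int dz_0\cdots dz_N\;e^{-kbz_0}\,G_0(z_0)\prod_{m=1}^NK\rho_X(z_{m-1}-z_m)\,G_m(z_m)^\alpha .
\label{path}
\end{equation}
This is the linearization of Eq. \ref{rec}, which was used for the overlaps in \cite{DM}.

We set $y_m=z_m-mv$ and choose $\theta$ such that $\Psi'(\theta)=v$. In the critical limit $\theta\to1$. The function
\begin{equation}
J_N(z)=K\rho_X(-z-v)\,e^{\theta(z+v)-\Psi(\theta)}
\end{equation}
is a probability density with mean $\Psi'(\theta)-v=0$. It is bounded by $Ce^{-|z|}$ and converges in $L^1$ to $J(z)=K\rho_X(-z)e^{z}$, which has variance $\sigma^2$. Since $\theta v-\Psi(\theta)=I(v)$, Eq. \ref{path} becomes
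\begin{equation}
\overline{\Phi_t}=b\,e^{-NI(v)}\int dx\,dy\;e^{-(kb-\theta)x-\theta y}\,Q_N(x,y),
\label{exact}
\end{equation}
where $y_0=x$, $y_N=y$ and
\begin{equation}
Q_N(x,y)=\int dy_1\cdots dy_{N-1}\prod_{m=1}^NJ_N(y_m-y_{m-1})\prod_{m=0}^NU_{N,m}(y_m).
\label{QN}
\end{equation}
Here $U_{N,0}=G_0$, and $U_{N,m}(y)=G_m(y+mv)^\alpha$ for $m\geq1$. These factors act as a soft wall on a centered random walk.

\subsection{Asymptotic factorization}

By Eqs \ref{dm} and \ref{tail}, both $U_{N,m}(-r)$ and $1-U_{N,m}(r)$ are at most $\min(1,C\hat m^Ce^{-\gamma r})$. Raising this bound to a small power, we obtain, with a smaller $\gamma$,
\begin{equation}
U_{N,m}(-r)+1-U_{N,m}(r)\leq C\,\hat m^{1/4}e^{-\gamma r}\qquad(r\geq0).
\label{wall}
\end{equation}
For fixed $m$, in the critical limit,
\begin{equation}
U_{N,m}\to U_m,\qquad U_{N,N-m}\to\check U_m\qquad\text{pointwise}.
\label{ends}
\end{equation}
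Here $U_m$ is the value of $U_{N,m}$ for $b=1$ and $v=0$, and $\check U_m=\omega^\alpha$ by Eqs \ref{wave} and \ref{dm}.

Let $E_x$ refer to the walk $(y_m)$ started at $x$ with step density $J$. Let $\check E_y$ refer to the reversed walk, with step density $J(-z)$. In Appendix \ref{soft}, we deduce the following three properties from Eqs \ref{wall} and \ref{ends}.

(i) There is a function $h$ with the following property. If $0\leq\chi(y)\leq C(1+y_+)$ and $\chi(y)/y\to\chi_\infty$ as $y\to+\infty$, then
\begin{equation}
E_x\Big[\chi(y_\ell)\prod_{m=0}^\ell U_m(y_m)\Big]\ \mathop{\longrightarrow}_{\ell\to\infty}\ \chi_\infty h(x),
\label{hdef}
\end{equation}
and the left side is at most $C(1+|x|)U_0(x)$. The same holds for $\check E$ and $\check U_m$, with a function $\check h$.

(ii) One has $h(x)\sim x$ as $x\to+\infty$.

(iii) One has $N^{3/2}Q_N(x,y)\leq C(1+|x|+|y|)^2\,U_{N,0}(x)\,U_{N,N}(y)$, and
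\begin{equation}
N^{3/2}Q_N(x,y)\to\sqrt{2/\pi}\;\sigma^{-3}\,h(x)\,\check h(y).
\label{factor}
\end{equation}

We have $kb-\theta\to k-1>0$, $U_{N,0}(x)\leq\exp(-e^{-bx})$, and $U_{N,N}(y)\leq Ce^{-3y_-}$ by Eq. \ref{tail}. Dominated convergence therefore applies in Eq. \ref{exact} and yields
\begin{equation}
\frac{\overline{\Phi_t}}{\sqrt{2/\pi}\,\sigma^{-3}N^{-3/2}e^{-NI(v)}}\ \to\
\Big[\int dx\,e^{-(k-1)x}h(x)\Big]\Big[\int dy\,e^{-y}\check h(y)\Big].
\label{twoint}
\end{equation}

\subsection{Contribution of the root}

The second integral in Eq. \ref{twoint} can be computed exactly. Consider
\begin{equation}
\chi(y)=e^y\omega'(y)=\overline{D\exp(-e^{-y}D)} .
\end{equation}
This function is increasing, and $\chi(y)\sim y$ at $+\infty$ by (c) and Karamata's Abelian theorem \cite{Feller}. Taking the limit in Eq. \ref{rec} at $b=1$ gives $\omega(y)=[\,\overline{\omega(y+X)}\,]^K$. Differentiating, we find
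\begin{equation}
\chi(y)=\omega(y)^\alpha\,K\,\overline{e^{-X}\chi(y+X)}=\omega(y)^\alpha\chi_1(y),\qquad
\chi_1(y)\equiv\check E_y[\chi(y_1)] .
\end{equation}
By iteration, $\chi(y)=\check E_y[\chi_1(y_\ell)\prod_{m=0}^\ell\omega(y_m)^\alpha]$ for every $\ell$. Since $\chi_1$ is increasing and $\chi_1(y)\sim y$, property (i) gives $\check h=\chi$. Therefore
\begin{equation}
\int dy\,e^{-y}\check h(y)=\omega(+\infty)-\omega(-\infty)=1 .
\label{one}
\end{equation}

\subsection{Dependence on length and temperature}

We have $v=v_0+\zeta(N)/(bN)$, $\zeta(N)=O(\ln N)$ and $NI(v_0)=\lambda_-^2/2$. A Taylor expansion gives
\begin{equation}
NI(v)=\frac{\lambda_-^2}{2}+\frac{I'(v_0)}{b}\,\zeta(N)+o(1).
\end{equation}
For $b<1$, we have $I'(v_0)/b=1+O(|\eta|)$, and $e^{\zeta(N)}\asymp N^{-1/2}+|\eta|$ by Eq. \ref{Fstar}. The factor $I'(v_0)/b$ can thus be replaced by $1$, with an error $O(|\eta\ln|\eta||)$. For $b\geq1$, we have $I'(v_0)=1$ and
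\begin{equation}
\frac{\zeta(N)}{b}=-\frac32\ln N+\frac1b\ln\Big[\sqrt{2/(\pi\sigma^2)}\;NF_*(\eta\sqrt N)\Big].
\end{equation}
The bracket is $\asymp(N^{-1/2}+\eta)^{-2}$, so the factor $1/b$ on the right can be replaced by $1$, with an error of the same order. Finally, $F_*(\eta\sqrt N)\sim F_*(\lambda)$ by Eq. \ref{Fstar}. In both cases,
\begin{equation}
e^{-NI(v)}\sim\sqrt{\frac{\pi\sigma^2N}{2}}\;\frac{e^{-\lambda_-^2/2}}{F_*(\lambda)}
=\sqrt{\frac{\pi\sigma^2N}{2}}\;\frac1{F(\lambda)} .
\end{equation}
Inserting this and Eq. \ref{one} into Eq. \ref{twoint}, we obtain
\begin{equation}
\overline{\Phi_t}\,/\,\kappa\ \to\ \int dx\,e^{-(k-1)x}h(x).
\label{limt}
\end{equation}

\subsection{Contribution of the leaf and end of the proof}

We now show that $\Pi_\ell(\Phi_t)$ has the same limit. In Eq. \ref{Pil}, we change $s$ into $s/p$ in the definition of $g_t$ and use $\int_0^1dp\,p^{-2}e^{-s/p}=e^{-s}/s$. This gives
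\begin{equation}
\Pi_\ell(\Phi_t)=\overline{\,W_\ell\ln_+W_\ell\;Y_k\int_0^\infty ds\,s^{k-2}e^{-s-\sum t_js^jY_j}}\;,
\label{Pit}
\end{equation}
where the $Y_j$ are those of ${\bf w}^{(\ell)}$. Next, we repeat the derivation of Eq. \ref{exact} for this tree, with $b=\theta=1$ and $v=0$, inserting a factor $e^{z_\ell}\chi(z_\ell)$ at the root. Since $e^{z_\ell}=W_\ell/s$, we get for any $\chi\geq0$
\begin{equation}
\overline{\,W_\ell\,Y_k\int_0^\infty ds\,s^{k-2}e^{-s-\sum t_js^jY_j}\,\chi\Big(\ln\frac{W_\ell}{s}\Big)}
=\int dx\,e^{-(k-1)x}E_x\Big[\chi(y_\ell)\prod_{m=0}^\ell U_m(y_m)\Big].
\label{chi}
\end{equation}
For $\chi=1$ and $t=0$, property (i) shows that $\overline{W_\ell Y_k}\to0$. For $\chi(y)=y_+$, it shows that Eq. \ref{chi} tends to the right side of Eq. \ref{limt}. With this second choice, Eqs \ref{Pit} and \ref{chi} differ by at most
\begin{equation}
\overline{W_\ell Y_k}\int_0^\infty ds\,s^{k-2}e^{-s}|\ln s|\ \to\ 0 .
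\end{equation}
This proves the Theorem for $g=g_t$.

The maps $g\mapsto\overline{Y_kg}/\kappa$ and $g\mapsto\Pi_\ell(Y_kg)$ are positive linear forms on the continuous functions on $\Delta$. Their norms are bounded, by the case $t=0$. It is therefore enough to show that the $g_t$ span a dense subspace. The one-sided derivatives of $g_t$ at $t=0$ are uniform limits of finite differences, and they are non-zero multiples of all the monomials in $Y_2,Y_3,\ldots$. The functions $Y_2,Y_3,\ldots$ separate the points of $\Delta$, so the Stone--Weierstrass theorem gives the density. Eq. \ref{main} follows.

For $g=1$, the integral over $p$ in Eq. \ref{Pil} is $\int_0^1dp\,p^{k-2}=1/(k-1)$, which gives the formula for $B_k$ in Eq. \ref{mainY}. By Eq. \ref{limt}, we also have
\begin{equation}
B_k=\frac1{\Gamma(k)}\int dx\,e^{-(k-1)x}h(x)\qquad(\text{with } t=0).
\label{Bk}
\end{equation}
This is finite by (i) and positive by (ii). The proof of the Theorem is complete.

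\subsection{Behavior at, below and above $T_c$}

At $T_c$, and more generally for $|T-T_c|\ll N^{-1/2}$, Eq. \ref{mainY} reads
\begin{equation}
\overline{Y_k}\sim\frac{B_k}{\sigma^2N}.
\label{atTc}
\end{equation}
This is the law observed in \cite{MG}. The density of full overlap $\overline\pi_N(q=1)=N\overline{Y_2}$ considered there converges to $B_2/\sigma^2$. Nothing changes at leading order on the scale $|T-T_c|\asymp1/N$ that would correspond to $\nu'=1$.

For fixed $T<T_c$, the average $\overline{Y_k}$ has a limit as $N\to\infty$, by (b). We may let $T\to T_c^-$ while $N$ grows so fast that $\lambda\to+\infty$ and that the ratio of $\overline{Y_k}$ to this limit tends to one. Since $F(\lambda)\sim\lambda^{-2}$, we find
\begin{equation}
\lim_{N\to\infty}\overline{Y_k}\ \sim\ B_k\Big(1-\frac T{T_c}\Big)^2\qquad(T\to T_c^-).
\label{below}
\end{equation}
This does not contradict the weight $1-T/T_c$ of the peak at overlap $q=1$ \cite{DS,Mal}. That peak includes the pairs of paths that differ on their last few bonds, whereas $Y_2$ counts identical paths only.

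For $T\to T_c^+$ with $\lambda\to-\infty$, we find
\begin{equation}
\overline{Y_k}\sim\frac{B_k\,e^{-NI(\Psi(b)/b)}}{\sqrt{2\pi}\,\sigma^3\,(T/T_c-1)\,N^{3/2}} .
\end{equation}
The exponential rate and the power $N^{-3/2}$ agree with the pre-freezing predictions at fixed temperature \cite{Fyo,CLRS}.

\subsection{Dependence on $k$}

Property (ii) and Eq. \ref{Bk} give a law that does not depend on the disorder:
\begin{equation}
B_k\sim\frac1{(k-1)^2}\qquad(k\to1^+).
\label{smallk}
\end{equation}
For large $k$, we take $t=0$ and apply the bound of (i) to the walk after its first step. For every $n\geq1$, Eqs \ref{hyp} and \ref{tail} then give
\begin{equation}
h(x)\leq C\,U_0(x)\,E_x\big[(1+|y_1|)U_1(y_1)\big]\leq C_n\,e^{nx}\exp(-e^{-x}).
\end{equation}
Hence
\begin{equation}
B_k\leq C_n\frac{\Gamma(k-1-n)}{\Gamma(k)}=O(k^{-n-1})\qquad(k\to\infty).
\label{largek}
\end{equation}

\section{Decay of typical values and entropy}
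\label{typical}

The results of this Section are direct consequences of \cite{Mad,Pain} and of the tail bounds. We give them to show that the same variable $\lambda$ controls all the observables of \cite{MG}.

For $t=0$, we have
\begin{equation}
\overline{\ln W_N(b)}=b\int dx\,[G_0(x)-G_N(x)]=b\,a_N+b\int dy\,[G_0(y)-G_N(a_N+y)] .
\end{equation}
By Eqs \ref{wave} and \ref{tail}, in the critical limit,
\begin{equation}
\overline{\ln W_N(b)}=\ln A_N+\overline{\ln D}+o(1).
\label{lnW}
\end{equation}
For a fixed $b'>1$, result (b) gives Eq. \ref{tight} with $a_m=-\frac32\ln m$, so that the bounds of Section \ref{tails} apply again. Hence $\overline{\ln W_N(b')}+\frac32b'\ln N$ converges to a finite limit $\psi(b')$. By convexity, the convergence is locally uniform in $b'>1$. Since $Y_k=W_N(kb)/W_N(b)^k$, we obtain
\begin{equation}
\overline{\ln Y_k}=-k\ln\big(N^{3b/2}A_N\big)+\psi(k)-k\,\overline{\ln D}+o(1).
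\end{equation}
When $\lambda$ is bounded from below, $N^{3b/2}A_N\sim\sqrt{2/\pi}\,\sigma^{-3}/\kappa$. There is then a constant $B_k^{typ}>0$ such that
\begin{equation}
e^{\overline{\ln Y_k}}\sim B_k^{typ}\,\kappa^k .
\end{equation}
This is of order $N^{-k}$ at $T_c$ and of order $(1-T/T_c)^{2k}$ for $\lambda\to+\infty$.

The entropy is $S=\ln W_N-b\,\partial_b\ln W_N$. By convexity, Eq. \ref{lnW} may be differentiated with respect to $\sigma\sqrt N(b-1)$ on bounded intervals. For bounded $\lambda$, this gives
\begin{equation}
\overline S\sim-\sigma\sqrt N\,\frac{F'(\lambda)}{F(\lambda)},
\end{equation}
and in particular $\overline S\sim\sqrt{\pi\sigma^2N/2}$ at $T_c$.

\section{Probability distributions of the weights}
\label{histo}

A continuous function on $\Delta$ that vanishes near ${\bf w}=0$ is of the form $Y_2g$. The Theorem therefore applies to all such functions.

\subsection{Distributions of $w_{max}$ and of $Y_k$}

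Let $\|{\bf w}\|$ denote either $w_{max}=w_1$ or $Y_k^{1/k}$. For $y>0$, Eq. \ref{Pil} gives
\begin{equation}
\Pi_\ell\big(1_{\|{\bf w}\|>y}\big)=\overline{\,W_\ell\ln_+W_\ell\,\big(\|{\bf w}^{(\ell)}\|/y-1\big)_+}\; .
\end{equation}
This function of $1/y$ is convex, and locally bounded uniformly in $\ell$ by the Theorem. It is thus locally Lipschitz, uniformly in $\ell$. We may then enclose the indicator between two continuous functions, and we obtain in the critical limit, for $0<y<1$,
\begin{equation}
\sigma^2NF(\lambda)\;{\rm Prob}\big(\|{\bf w}\|>y\big)\ \to\
\lim_{\ell\to\infty}\overline{\,W_\ell\ln_+W_\ell\,\big(\|{\bf w}^{(\ell)}\|/y-1\big)_+}\; .
\end{equation}
This determines the tails of the histograms of $w_{max}$ and $Y_2$ studied in \cite{MG}.

\subsection{Density of weights}

Let $\phi$ be continuous on $[0,1]$ and vanish near $0$. Setting $w=p\,w^{(\ell)}_i$ in Eq. \ref{Pil}, we find
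\begin{equation}
\Pi_\ell\Big(\sum_i\phi(w_i)\Big)=\int_0^1\frac{dw}{w^2}\,\phi(w)M_\ell(w),\qquad
M_\ell(w)=\overline{\,W_\ell\ln_+W_\ell\sum_iw_i^{(\ell)}1_{w_i^{(\ell)}>w}}\; .
\end{equation}
The functions $M_\ell$ are non-increasing. By Eq. \ref{mainY}, they are bounded by $C_kw^{1-k}$ for every $k>1$. Since the integrals converge for every $\phi$, the $M_\ell$ converge almost everywhere to a non-increasing function $M$. Thus
\begin{equation}
\frac1\kappa\,\overline{\sum_i\phi(w_i)}\to\int_0^1dw\,\phi(w)f(w),\qquad f(w)=\frac{M(w)}{w^2},\qquad
B_k=\int_0^1dw\,w^{k-2}M(w).
\end{equation}
For $w>1/2$, the function $f$ is also the rescaled density of $w_{max}$.

Near $w=0$, we write $B_k=\int_0^\infty dx\,e^{-(k-1)x}M(e^{-x})$. Eq. \ref{smallk} and Karamata's Tauberian theorem for monotonic densities \cite{Feller} give $M(e^{-x})\sim x$, that is
\begin{equation}
f(w)\sim\frac{\ln(1/w)}{w^2}\qquad(w\to0).
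\end{equation}
The logarithm is absent from the corresponding density of the REM \cite{MG}.

Near $w=1$, monotonicity gives $M(1-1/k)\leq e\,k\,B_k$. By Eq. \ref{largek},
\begin{equation}
f(w)=O\big((1-w)^n\big)\quad\text{for every } n\qquad(w\to1).
\end{equation}
The singularity exponent of about $1.5$ fitted in \cite{MG} is therefore an effective exponent, which does not describe the asymptotic law.

\section{Conclusion}
\label{conclusion}

We have determined the averaged weight statistics of the DPCT in the whole critical region, for all bond energies satisfying Eq. \ref{hyp}. The law of the large weights is the product of a fixed measure $\Pi$ and of the amplitude $\kappa=1/[\sigma^2NF(\lambda)]$. The amplitude depends on the disorder only through $\sigma$ and $\lambda$. The measure $\Pi$ and the constants $B_k$ depend on it in more detail. We have characterized them as limits over finite critical trees and computed their extreme behaviors, but we have no closed form for them.

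The comparison with the REM made in \cite{MG} can now be stated with the single exponent $\nu=2$. In the REM, $\overline{Y_k}$ vanishes as $T_c-T$, which is of order $N^{-1/2}$ at the edge of the critical window. In the DPCT, it vanishes as $(T_c-T)^2$, which is of order $N^{-1}$ at the same point. The two models have the same critical window, and they differ by the exponent with which the weights of individual configurations vanish.

\appendix

\section{Random walks above a hard wall}
\label{hard}

The estimates of this Appendix are known for a fixed step distribution \cite{VW,CC}. We need them for a distribution that depends on $N$, and we derive them from the Spitzer--Baxter identity, which is also used in \cite{VW}. Identities between densities hold almost everywhere.

We consider centered step densities bounded by $C_1e^{-|z|}$, with $C_1$ fixed, and all constants are uniform in this class. The third absolute moments are bounded above and the variances are bounded below. The Fourier transforms are bounded in $L^2$, and their modulus at frequency $\xi$ is at most $e^{-c\min(\xi^2,1)}$. Hence the bound $J^{*m}\leq C/\sqrt m$, the local limit theorem for densities and the Berry--Esseen bound hold uniformly in the class \cite{Feller}. Limits are taken as $m\to\infty$ and $N\to\infty$ jointly, for steps $J_N\to J$ in $L^1$, where $J$ has variance $\sigma^2$.

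\subsection{Walks starting at the wall}

Let $u_m(y)$ be the density at time $m$ of the walk started at $0$ and killed when it becomes negative, with $u_0=\delta_0$. By duality, $H(y)=\sum_{m\geq0}u_m([0,y])$ is the renewal function of the ascending ladder heights. We have $H(y)\leq C(1+y)$, because the first step exceeds $c$ with probability at least $c$. A check denotes the same quantities for the reversed walk.

The Sparre Andersen identity \cite{Feller} and the Berry--Esseen bound give
\begin{equation}
\sum_ms^mu_m(\mathbb R_+)=\exp\sum_{m\geq1}\frac{s^m}{m}\int_0^\infty J^{*m}\leq\frac{C}{\sqrt{1-s}} .
\end{equation}
As $u_m(\mathbb R_+)$ is non-increasing, $u_m(\mathbb R_+)\leq C/\sqrt{1+m}$. Cutting the walk at its midpoint then gives $u_m(y)\leq C/m$.

The Spitzer--Baxter identity \cite{Feller} states that $\sum_ms^mu_m$ is the convolution exponential of $\sum_{m\geq1}\frac{s^m}{m}J^{*m}1_{\mathbb R_+}$. Its derivative with respect to $s$ reads
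\begin{equation}
m\,u_m(y)=\sum_{j=0}^{m-1}\int_{[0,y)}u_j(dz)\,J^{*(m-j)}(y-z).
\label{baxter}
\end{equation}
The terms $j\leq m/2$ add up to at most $CH(y)/\sqrt m$. The others add up to at most $Cy\sum_{j>m/2}j^{-1}(m-j)^{-1/2}\leq Cy/\sqrt m$. Hence
\begin{equation}
u_m(y)\leq C(1+y)\,m^{-3/2}.
\label{ubound}
\end{equation}
Inserting this bound back into Eq. \ref{baxter} shows that, for fixed $y$, the terms $j>m/2$ contribute $O(1/m)$. For the terms $j\leq m/2$, we use the local limit theorem and dominated convergence, the domination being given by Eq. \ref{ubound}. We obtain
\begin{equation}
m^{3/2}u_m(y)\to H(y)/\sqrt{2\pi\sigma^2},
\label{ulim}
\end{equation}
where $H$ now refers to the limit $J$.

\subsection{Walks between two points}

Let $P_m(x,y)$ be the density for going from $x>0$ to $y>0$ in $m$ steps while staying positive. By symmetry we may assume $x<y$. Decomposing the path at its minimum gives
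\begin{equation}
P_m(x,y)=u_m(y-x)+\sum_{j=1}^{m-1}\int_0^xdr\,\check u_j(x-r)\,u_{m-j}(y-r).
\end{equation}
We apply Eq. \ref{ubound} to the longer of the two pieces and sum the shorter one into $\check H$ or $H$. This yields
\begin{equation}
P_m(x,y)\leq C(1+x)(1+y)\,m^{-3/2}.
\label{Pbound}
\end{equation}
Eq. \ref{ulim} and dominated convergence then show that $\sqrt{2\pi\sigma^2}\,m^{3/2}P_m(x,y)$ tends to
\begin{equation}
H(y-x)+\int_0^xdr\,\big[\check H'(x-r)H(y-r)+\check H(x-r)H'(y-r)\big]=\check H(x)H(y),
\end{equation}
where we used $\check H(0)=1$.

The mean ladder heights satisfy $\mu\check\mu=\sigma^2/2$ \cite{Feller}. We set $R=\check\mu\check H$ and $\check R=\mu H$. These functions are increasing and positive on $[0,\infty)$, and equivalent to their argument at infinity. They are harmonic for the killed walk and its reversal \cite{Tan}, that is
\begin{equation}
E_x[R(y_1)1_{y_1>0}]=R(x)\qquad(x\geq0),
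\label{harm}
\end{equation}
and similarly for $\check R$. We have thus shown that
\begin{equation}
m^{3/2}P_m(x,y)\to\sqrt{2/\pi}\;\sigma^{-3}R(x)\check R(y).
\label{Plim}
\end{equation}

\section{Random walks above a soft wall}
\label{soft}

We prove here the properties (i), (ii) and (iii) of Section \ref{averaged}. We compare the soft wall with a hard wall placed at $-L$, in the spirit of the estimates for decorated walks in \cite{CHL}. The functions $U_{N,m}$ take values in $[0,1]$ and satisfy Eqs \ref{wall} and \ref{ends}. Their limits $U_m$ and $\check U_m$ satisfy Eq. \ref{wall} with $\hat m=1+m$.

\subsection{Proof of (i)}

For real $L>-x$, we define
\begin{equation}
h_{L,\ell}(x)=E_x\Big[R(y_\ell+L)\prod_{m=0}^\ell U_m(y_m)1_{y_m>-L}\Big]\leq U_0(x)R(x+L).
\end{equation}
By Eq. \ref{harm}, $h_{L,\ell}$ decreases with $\ell$ to a limit $h_L$. This limit increases with $L$, and we set $h=\lim_{L\to\infty}h_L$.

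Now take $L>x_-$, and split the expectation in Eq. \ref{hdef} according to whether the path goes below $-L$. If it does, it reaches its minimum $-r<-L$ at some time $m\geq1$. The part of the path after time $m$ contributes at most
\begin{equation}
C\int u_{\ell-m}(dz)(1+z)\leq C\int u_{\ell-m}(dz)R(z)=CR(0).
\end{equation}
By Eqs \ref{wall} and \ref{ubound}, these paths contribute at most
\begin{equation}
C\,U_0(x)\sum_{m\geq1}\int_L^\infty dr\,\check u_m(x+r)\,U_m(-r)\leq C\,U_0(x)(1+|x|)\,e^{-\gamma L/2}.
\label{deep}
\end{equation}

The paths that stay above $-L$ contribute at most $CU_0(x)R(x+L)$. The choice $L=1+|x|$ gives the bound stated in (i). Moreover, for every $\varepsilon>0$ and all $z>-L$,
\begin{equation}
|\chi(z)-\chi_\infty R(z+L)|\leq\varepsilon R(z+L)+C_{\varepsilon,L}.
\end{equation}
The probability of staying above $-L$ up to time $\ell$ tends to zero. Hence the contribution of these paths tends to $\chi_\infty h_L(x)$ as $\ell\to\infty$. Taking $\chi(y)=y_+$ and comparing two values of $L$ gives
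\begin{equation}
h_L(x)\leq h(x)\leq h_L(x)+C(1+|x|)e^{-\gamma L/2}.
\label{hL}
\end{equation}
In particular $h$ is finite. Letting $L\to\infty$ proves Eq. \ref{hdef}.

\subsection{Proof of (ii)}

Eq. \ref{hL} and the bound $h_L(x)\leq R(x+L)$ give $\limsup h(x)/x\leq1$. For the lower bound, we place the wall at a height $r$ with $0<r<x$. We use $1-\prod U_m\leq\sum(1-U_m)$, together with Eqs \ref{harm}, \ref{Pbound} and \ref{wall}:
\begin{eqnarray}
R(x-r)-h_{-r}(x)&\leq&[1-U_0(x)]R(x-r)+\sum_{m\geq1}\int_0^\infty dz\,P_m(x-r,z)\,[1-U_m(z+r)]\,R(z)\nonumber\\
&\leq&C(1+x)e^{-\gamma r}.
\end{eqnarray}
Since $h\geq h_{-r}$, we get $\liminf h(x)/x\geq1-Ce^{-\gamma r}$ for every $r$.

\subsection{Proof of (iii)}

Let $L>\max(x_-,y_-)$. We decompose the paths of Eq. \ref{QN} that go below $-L$ at their minimum. Their contribution is at most
\begin{eqnarray}
&&U_{N,0}(x)U_{N,N}(y)\sum_{m=1}^{N-1}\int_L^\infty dr\,\check u_m(x+r)\,U_{N,m}(-r)\,u_{N-m}(y+r)\nonumber\\
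&&\qquad\leq C\,U_{N,0}(x)U_{N,N}(y)\,(1+|x|)(1+|y|)\,e^{-\gamma L/2}N^{-3/2},
\label{err1}
\end{eqnarray}
because $\sum_m\hat m^{1/4}m^{-3/2}(N-m)^{-3/2}\leq CN^{-3/2}$. The other paths contribute at most $U_{N,0}(x)U_{N,N}(y)P_N(x+L,y+L)$. The choice $L=1+|x|+|y|$ and Eq. \ref{Pbound} give the bound stated in (iii).

To obtain the limit, we fix $x$, $y$, $L$ and $\ell\geq1$. For the paths that stay above $-L$, we replace $U_{N,m}$ by $1$ when $\ell<m<N-\ell$. By Eqs \ref{Pbound} and \ref{wall}, the error is at most
\begin{equation}
\sum_{\ell<m<N-\ell}\int_0^\infty dz\,P_m(x+L,z)\,[1-U_{N,m}(z-L)]\,P_{N-m}(z,y+L)\leq C_{x,y,L}\,\ell^{-1/4}N^{-3/2}.
\label{err2}
\end{equation}
What remains is
\begin{equation}
\int dx'dy'\,\nu_N(x')\,P_{N-2\ell}(x'+L,y'+L)\,\check\nu_N(y').
\label{middle}
\end{equation}
Here $\nu_N$ is the density of $y_\ell$ for the walk started at $x$, weighted by $\prod_{m=0}^\ell U_{N,m}(y_m)1_{y_m>-L}$, and $\check\nu_N$ is its analogue at the other end. These densities converge in $L^1$ by Eq. \ref{ends}, and they have exponential tails uniformly in $N$. By Eqs \ref{Pbound} and \ref{Plim}, the product of Eq. \ref{middle} and $N^{3/2}$ therefore tends to
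\begin{equation}
\sqrt{2/\pi}\;\sigma^{-3}\,h_{L,\ell}(x)\,\check h_{L,\ell}(y).
\end{equation}
We let $\ell\to\infty$ and then $L\to\infty$. The errors of Eqs \ref{err2} and \ref{err1}, multiplied by $N^{3/2}$, vanish in this limit, and Eq. \ref{factor} follows.

\end{document}
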